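\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tth}{\widetilde{\theta}}

\title[A Torelli Theorem for Polypols]{A Torelli Theorem for Polypols and the Fibers of the Adjoint Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

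\subjclass[2020]{Primary: 14H10, 14H50, 14M12, 14N20}

\begin{abstract}
A polypol is a cycle of rational plane curves, polygons and polycons being the basic examples. Its adjoint curve is the zero locus of its canonical form and the common denominator of its Wachspress coordinates. We show that this curve determines the polypol: for every type of polypol of degree at least eleven, and for polygons with at least nine sides, the adjoint map is birational onto its image.

We also describe, in every degree at least seven, all nodal polypols with a prescribed smooth adjoint. Once a symmetric determinantal representation of the adjoint is fixed and elliptic curves are admitted as polypols without vertices, they form an open subset of an explicit projective space. For a general polypol this space has dimension $7$, $4$ and $1$ in degrees seven, eight and nine, and it is a point from degree ten on. In degree nine this defies the count of parameters and gives an analogue of L\"uroth's porism. Along the way we prove that a general polypol of any type has a smooth adjoint.
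\end{abstract}
\maketitle

\section{Introduction}

\emph{Polypols} are plane figures bounded by a cycle of rational curves. Wachspress \cite{Wac16} introduced them in order to construct finite elements with curved sides. To a polypol of degree $d$ he attached a curve of degree $d-3$, the \emph{adjoint}, whose equation is the denominator of his basis functions. The same polynomial is the numerator of the canonical form of the polypol, viewed as a positive geometry (\cite{ABL17}, \cite[\S2]{KPR25}).

It is natural to ask to what extent this construction can be reversed. Which curves are adjoints, and which polypols share an adjoint? For polytopes such questions were raised in \cite[\S7]{KSS18}. For polypols they concern the \emph{adjoint maps} of \cite[\S4]{KPR25}, where the dominant and generically finite ones are classified.

The fibers of these maps have been described in two cases of small degree. A general quartic is the adjoint of $864$ heptagons \cite{APSW24}. Polycons bounded by three conics with a given cubic adjoint are parametrized by the symmetric determinantal representations of the cubic \cite{Bru26}. The latter article, which also disproves Wachspress' conjecture on the real zeros of adjoints, is our starting point. We are not aware of any type of polypol for which the adjoint was known to determine the polypol.

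\subsection{Outline of the Article}

Our main result is a generic Torelli theorem (Theorem \ref{thm:torelli}): a general polypol of any type and of degree at least eleven is determined by its adjoint curve, and so is a general polygon with at least nine sides. We state and prove it in Section \ref{sec:torelli}, directly after the basic definitions. The boundary of the polypol is recovered from the tangent space to the image of the adjoint map. This strategy is borrowed from the variational Torelli theorems of Hodge theory \cite{Don83}. The same section contains the generic smoothness of adjoints for all types (Proposition \ref{prop:smooth}). This was known for polygons \cite[Corollary 7.14]{Tel25} and for three conics \cite{Bru26}.

After some background on theta characteristics in Section \ref{sec:theta}, we turn to the fibers over arbitrary smooth curves in Section \ref{sec:fibers}. Theorem \ref{thm:fibers} shows that finding all polypols with a given adjoint and a given determinantal representation is a \emph{linear} problem. Theorem \ref{thm:dim} computes the dimension of its space of solutions. As a consequence, the adjoints of elliptic nonics only fill a hypersurface in the space of sextics, although both families of curves have $27$ parameters.

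\section{Polypols, Adjoints, and the Torelli Theorem}\label{sec:torelli}

\subsection{Polypols and their Adjoints}

We work over $\C$ and write $S_m$ for the forms of degree $m$ in $S=\C[x,y,z]$. Throughout, $d\geq4$ and $n=d-3$. All polypols in this article are nodal and rational, so we make this part of the definition.

\begin{defin}[Polypol]
Let $C=\cV(F)\subset\pp^2$ be a nodal curve of degree $d$, let $R$ be a set of nodes of $C$, and let $f\colon Z\to C$ be the normalization of $C$ in $R$. We call $\cP=(C,R)$ a \emph{polypol with $k\geq1$ sides} if $Z$ is a cycle of $k$ rational curves. For $k=1$ this means a rational curve with one node. The points of $R$ are the \emph{residual points}, and the other $k$ nodes form the set $V$ of \emph{vertices}. The \emph{type} $\tau=(d_1,\dots,d_k)$ lists the degrees of the sides, up to rotation and reflection.

We also allow $Z$ to be a smooth connected curve of genus one. In this case we put $k=0$ and say that $\cP$ has \emph{elliptic type}.
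\end{defin}

A \emph{polygon} has type $(1,\dots,1)$, and a \emph{polycon} has $d_i\leq2$ for all $i$. We write $L=f^*\cO_C(1)$.

Since $Z$ has arithmetic genus one, we have $|R|=d(d-3)/2=\dim S_n-1$. The forms of degree $n$ vanishing on $R$ are the sections of $\omega_Z=L^n(-f^{-1}R)$, and this line bundle is trivial. This gives the following.

\begin{prop}[{\cite[Proposition 2.2 and Lemma 3.5]{KPR25}}]\label{prop:adjoint}
There is a unique curve $A=\cV(\alpha)$ of degree $n$ through $R$, the \emph{adjoint} of $\cP$. It meets $C$ only in $R$. There it is smooth and transversal to both branches of $C$.
\end{prop}

In particular the evaluation $S_n\to\cO_R(n)$ is surjective with kernel $\C\alpha$. Here and below we identify a sheaf on $R$ with its space of sections.

For polygons we need an explicit formula. It is an instance of the additivity of adjoints \cite[Theorem 5.1]{Wac16}, which also underlies the contact curves of \cite{BKP25} and \cite{Bru26}. We use the same symbol for a line and for its equation, and we read the indices of sides cyclically.

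\begin{lem}\label{lem:split}
Let $\cP$ be a polygon with $F=\ell_1\cdots\ell_d$. Put $\Pi_i=F/(\ell_{i-1}\ell_i\ell_{i+1})$ and $r_i=\ell_{i-1}\cap\ell_{i+1}\in R$. Then
\[
\alpha=\ell_i\alpha_i+c_i\Pi_i
\]
with $c_i\in\C^\times$ and $\alpha_i\in S_{n-1}$. Among the residual points off $\ell_i$, the point $r_i$ is the only one where $\alpha_i$ does not vanish.
\end{lem}

\begin{proof}
On the line $\ell_i$ the forms $\alpha$ and $\Pi_i$ have the same $n$ simple zeros. This gives the formula. Among the residual points off $\ell_i$, the point $r_i$ is the only one where $\Pi_i$ does not vanish.
\end{proof}

\subsection{Adjoint Maps}

Let $Y_\tau$ be the variety of polypols of degree $d$ and type $\tau$. Their sides carry no labels. By a theorem of Severi, the nodes of a nodal plane curve of degree $d$ impose independent conditions on $S_d$, and any subset of them can be smoothed while the others persist (see \cite[\S4.7]{Ser06}). Hence $Y_\tau$ is smooth of dimension $3d-k$, with tangent space
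\begin{equation}\label{eq:tangent}
T_\cP Y_\tau=\{G\in S_d\mid G \text{ vanishes on } R\cup V\}/\C F.
\end{equation}
It is also irreducible. For $k\geq1$ it is dominated by an open subset of the vector space of tuples $(f_1,\dots,f_k)$, where $f_i$ is a triple of binary forms of degree $d_i$ and $f_i(0,1)=f_{i+1}(1,0)$. For $k=0$ it is dominated by an irreducible family of elliptic curves with three sections of a line bundle of degree $d$.

The \emph{adjoint map} is the morphism
\[
\adj_\tau\colon Y_\tau\to\pp(S_n),\qquad \cP\mapsto A.
\]

\begin{thm}[Generic Torelli theorem]\label{thm:torelli}
Let $\tau$ be a type of degree $d$ with $k\geq1$ sides. Assume that $d\geq11$, or that $\tau=(1,\dots,1)$ and $d\geq9$. Then $\adj_\tau$ is birational onto its image. Moreover, a general polypol of type $\tau$ shares its adjoint with no other polypol having at least $k$ sides.
\end{thm}

Convex real polygons are Zariski dense in the variety of polygons. So almost every convex polygon with at least nine sides is determined by the denominator of its Wachspress coordinates.

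\begin{rem}
Some bound on the degree is necessary. For $d\leq7$ every adjoint map has fibers of positive dimension, except for that of heptagons, which has degree $864$ \cite{APSW24}. The types with $k\geq1$ that remain are finite in number and have degree $8$, $9$ or $10$. Theorem \ref{thm:torelli} does not decide these, and among polygons it leaves only the octagon open. Theorem \ref{thm:dim} gives partial information in these degrees.
\end{rem}

All statements on general polypols will be reduced to polygons in the following way.

\begin{rem}[Specialization to polygons]\label{rem:special}
Take any $d$-gon, and choose $k$ of its vertices which cut it into chains of $d_1,\dots,d_k$ lines. Smooth the other vertices, and let the chosen vertices and all residual points persist. The nearby members of this family are polypols of type $\tau$. For the elliptic type we choose no vertex. The curves $Z$ form a flat family. The adjoint varies continuously, because $S_n\to\cO_R(n)$ has constant rank.
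\end{rem}

\begin{prop}\label{prop:smooth}
A general polypol of any type has a smooth adjoint.
\end{prop}

\begin{proof}
By Remark \ref{rem:special} it suffices to treat polygons. This case is \cite[Corollary 7.14]{Tel25}, and we include a short proof. In the notation of Lemma \ref{lem:split} consider the linear system
\[
\beta_m=m\alpha_i+\frac{m(r_i)}{\ell_i(r_i)}\,c_i\Pi_i,\qquad m\in S_1.
\]
For general $m$, the form $\beta_m$ vanishes in all residual points of the polygon $\cP_m$ obtained by replacing $\ell_i$ with $m$. So it defines the adjoint of $\cP_m$. Taking $m=\ell_{i-1}$ and $m=\ell_i$ shows that every base point lies on $\ell_{i-1}$ or on $\cV(\Pi_i)$, hence on a side of $\cP_m$. The adjoint is smooth there by Proposition \ref{prop:adjoint}, and it is smooth elsewhere by Bertini's theorem.
\end{proof}

\subsection{Recovering a Polypol from a Tangent Space}

We first compute the differential of the adjoint map. For a set of vertices $U\subset V$ and $j\geq2$ put
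\[
N_j(U)=H^0(Z,\cI_U\otimes L^j).
\]
We have $H^1(Z,\cI_U\otimes L^j)=0$. For $U=\emptyset$ this is Serre duality. Otherwise the sheaf is the direct image of a line bundle on a union of chains of rational curves, and this line bundle has non-negative degree on each component. Hence $\dim N_j(U)=jd-|U|$. Moreover, these spaces form a vector bundle in every family in which the vertices in $U$ persist.

Every $r\in R$ has two preimages $r',r''$ in $Z$. We define
\[
\tr\colon N_j(U)\to\cO_R(j),\qquad \tr(s)(r)=s(r')+s(r''),
\]
and we denote its kernel by $K_j(U)$.

Near $r$ we pass to an affine chart and choose analytic coordinates $\xi,\eta$ with $F=\xi\eta$. By Proposition \ref{prop:adjoint} the product of partial derivatives
\[
h(r)=\alpha_\xi(r)\,\alpha_\eta(r)
\]
is nonzero. It does not depend on the choice of $\xi$ and $\eta$. Under a change of chart it transforms like a form of degree $2n-d=n-3$. Thus $h\in\cO_R(n-3)$.

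\begin{lem}\label{lem:diff}
The map $G\mapsto G/\alpha$ identifies $T_\cP Y_\tau$ with $N_3(V)$. The differential of $\adj_\tau$ sends $s\in N_3(V)$ to the unique $\beta\in(S/\alpha)_n$ with $\beta|_R=h\tr(s)$. In particular its kernel is $K_3(V)$.
\end{lem}

\begin{proof}
The divisor of $\alpha$ on $Z$ is $f^{-1}R$. So $G\mapsto s=G/\alpha$ maps the space \eqref{eq:tangent} injectively to $N_3(V)$, and both spaces have dimension $3d-k$.

To first order, the node of $\xi\eta+\varepsilon G$ is the point $(\xi,\eta)=-\varepsilon(G_\eta(r),G_\xi(r))$. The deformed adjoint $\alpha+\varepsilon\beta$ vanishes there, so at $r$ we have
\[
\beta=\alpha_\xi G_\eta+\alpha_\eta G_\xi=\alpha_\xi\alpha_\eta\left(\frac{G_\xi}{\alpha_\xi}+\frac{G_\eta}{\alpha_\eta}\right).
\]
The two quotients are the values of $s$ on the two branches.
\end{proof}

The next result is the heart of the proof. For $p\in\pp^2$ let $I_p\subset S_1$ be the pencil of linear forms vanishing in $p$.

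\begin{prop}\label{prop:recover}
Let $\cP=(C,R)$ be a polypol with the following properties.
\begin{enumerate}
\item[(a)] The map $\Phi\colon S_{n-1}\oplus N_2(V)\to\cO_R(n-1)$, $(\beta,s)\mapsto\beta|_R-h\tr(s)$, is surjective.
\item[(b)] $K_4(V)=0$.
\end{enumerate}
Then the differential of $\adj_\tau$ at $\cP$ is injective. If $T\subset(S/\alpha)_n$ is its image, then $C$ is the closure of
\[
\{\,p\in\pp^2\setminus A\mid I_p\cdot T\neq S_1\cdot T \text{ in } (S/\alpha)_{n+1}\,\}.
\]
Since $R=C\cap A$, the pair $(A,T)$ determines $\cP$.
\end{prop}

\begin{proof}
Multiplication by a general linear form embeds $K_3(V)$ into $K_4(V)$. So the differential is injective by (b).

We define a sheaf $\cE$ on $\pp^2$, supported on $A\cup C$, by the exact sequence
\[
0\to\cE\to\cO_A(n)\oplus f_*(\cI_V\otimes L^3)\to\cO_R(n)\to0,
\]
where the last map is $(\beta,s)\mapsto\beta|_R-h\tr(s)$. It has three properties.
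\begin{enumerate}
\item By Lemma \ref{lem:diff}, the two projections map $H^0(\cE)$ onto $T$ and onto $N_3(V)$.
\item The projection $H^0(\cE(1))\to(S/\alpha)_{n+1}$ is injective, since its kernel is $K_4(V)$.
\item We have $H^1(\cE(-1))=0$. This follows from (a) together with $H^1(\cO_A(n-1))=0$ and $H^1(\cI_V\otimes L^2)=0$.
\end{enumerate}
By (1) and (2), we have $I_p\cdot T=S_1\cdot T$ if and only if
\begin{equation}\label{eq:pencil}
I_p\cdot H^0(\cE)=S_1\cdot H^0(\cE)\qquad\text{in } H^0(\cE(1)).
\end{equation}

Suppose that $p\notin A\cup C$. The pencil $I_p$ has no base point on the support of $\cE$, so the Koszul sequence
\[
0\to\cE(-1)\to I_p\otimes\cE\to\cE(1)\to0
\]
is exact. By (3) we get $I_p\cdot H^0(\cE)=H^0(\cE(1))$, and \eqref{eq:pencil} holds.

Now suppose that $p$ is a smooth point of $C$. Then $p\notin A$, and some $s\in N_3(V)$ does not vanish in $p$. Indeed, on the normalization of a side of degree $d_i$ these sections form a complete linear system of degree $3d_i-2$, and for $k=0$ the bundle $L^3$ is base point free. Lift $s$ to $e\in H^0(\cE)$ by (1), and take $m\in S_1\setminus I_p$. The second component of $me$ is nonzero in $p$. The second component of every element of $I_p\cdot H^0(\cE)$ vanishes in $p$. Hence \eqref{eq:pencil} fails.
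\end{proof}

\subsection{Verification on Polygons}

It remains to establish (a) and (b) for general polypols. The first property holds for every polygon.

\begin{lem}\label{lem:a}
For every polygon with $d\geq5$ sides the map $\Phi$ is surjective.
\end{lem}

\begin{proof}
Let $e_r\in\cO_R(n-1)$ be a section with support $\{r\}$. We show that every $e_r$ lies in the image of $\Phi$, using the notation of Lemma \ref{lem:split}.

Let $s_i\in N_2(V)$ be equal to $\ell_{i-1}\ell_{i+1}$ on the side $\ell_i$ and zero on all other sides. At a residual point $r$ on $\ell_i$ we use the coordinates $\xi=\ell_i$ and $\eta=F/\ell_i$. Then $\alpha=\xi\alpha_i+c_i\eta/(\ell_{i-1}\ell_{i+1})$, and therefore
\[
h(r)\tr(s_i)(r)=c_i\alpha_i(r).
\]
So $\Phi(c_i\alpha_i,s_i)$ vanishes in the residual points on $\ell_i$. By Lemma \ref{lem:split} it is a nonzero multiple of $e_{r_i}$.

Now consider a residual point $r=\ell_i\cap\ell_j$ with $1\leq i<j\leq d$. We use induction on $j-i$, the case $j-i=2$ having just been settled. For $j-i\geq3$ let
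\[
\beta=F/(\ell_i\ell_{i+1}\ell_{j-1}\ell_j)\in S_{n-1}.
\]
Then $\beta(r)\neq0$, and all other residual points where $\beta$ does not vanish have a smaller difference of indices. Hence $e_r$ lies in the image of $\Phi$.
\end{proof}

For a polygon, the space $K_j(\emptyset)$ consists of all tuples of sections $s_i\in H^0(\ell_i,\cO(j))$ satisfying
\begin{equation}\label{eq:signs}
s_a=\epsilon_{ab}\,s_b\quad\text{at } \ell_a\cap\ell_b\qquad(1\leq a<b\leq d),
\end{equation}
where $\epsilon_{ab}=1$ for adjacent sides and $\epsilon_{ab}=-1$ otherwise. For $K_j(U)$ one also requires vanishing in $U$. These equations make sense for any $d$ distinct lines, even if some of them are concurrent. The dimension of the solution space is upper semicontinuous in the lines. We will use two special positions.

In the first one the polygon is circumscribed about a conic. Write $[t,u]=(1:t+u:tu)$. The lines $\ell(t)=\overline{\{[t,u]\mid u\in\C\}}$ are tangent to a conic, no three of them are concurrent, and $\ell(t)\cap\ell(u)=[t,u]$. In these coordinates $S_m$ becomes the space of symmetric polynomials in $t,u$ of degree at most $m$ in each variable.

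\begin{lem}\label{lem:chain}
Let $N\leq\dim S_m$. For general $t_1,\dots,t_{N+1}$ the $N$ points $[t_i,t_{i+1}]$ impose independent conditions on $S_m$.
\end{lem}

\begin{proof}
Let $\Lambda_i\subset S_m$ consist of the forms vanishing in the first $i$ points. We show by induction that $\Lambda_i$ has codimension $i$ and that, if $\Lambda_i\neq0$, the line $\ell(t_{i+1})$ is not a fixed component of $\Lambda_i$. This is clear for $i=0$.

Assume it for $i-1$, and let $t_{i+1}$ vary. Since $[t_i,t_{i+1}]$ is a general point of $\ell(t_i)$, the space $\Lambda_i$ is a hyperplane in $\Lambda_{i-1}$. Suppose that $\Lambda_i\neq0$ has the fixed component $\ell(t_{i+1})$ for general $t_{i+1}$. Then the rational map defined by $\Lambda_{i-1}$ contracts a general line $\ell(t)$. Two general such lines meet in a general point of the plane, so the map is constant. This contradicts $\dim\Lambda_{i-1}\geq2$.
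\end{proof}

\begin{lem}\label{lem:b}
For a general polygon with $d\geq11$ sides and every nonempty set $U$ of vertices we have $K_4(U)=0$.
\end{lem}

\begin{proof}
We may assume that $\ell_d\cap\ell_1\in U$ and that $\ell_i=\ell(t_i)$ with $t_1,\dots,t_d$ general. An element of $K_4(U)$ is a tuple of polynomials $s_i(u)$ of degree at most four. Put
\[
a_{ij}=s_i(t_j),\qquad b_{ij}=a_{ij}+a_{ji}.
\]
By \eqref{eq:signs} and the vanishing in $\ell_d\cap\ell_1$, we have $b_{ij}=0$ for $|i-j|\geq2$, and $b_{i,i+1}=2a_{i,i+1}$.

Let $w_j=\prod_{i\neq j}(t_j-t_i)^{-1}$. By Lagrange interpolation, $\sum_jw_jg(t_j)=0$ for every polynomial $g$ of degree at most $d-2$. Applying this to $g(u)=s_i(u)\Psi(t_i,u)$ and summing over $i$ with weights $w_i$ gives
\begin{equation}\label{eq:relation}
\sum_{i,j}b_{ij}\,w_iw_j\,\Psi(t_i,t_j)=0\qquad\text{for all }\Psi\in S_{d-6}.
\end{equation}

First take $\Psi=(t-u)^2\Psi'$ with $\Psi'\in S_{d-8}$. Then \eqref{eq:relation} is a relation between the values of $\Psi'$ in the $d-1$ points $[t_i,t_{i+1}]$, $i<d$. As $d\geq11$, we have $d-1\leq\binom{d-6}{2}=\dim S_{d-8}$. So Lemma \ref{lem:chain} gives $b_{i,i+1}=0$.

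Now only the diagonal terms remain in \eqref{eq:relation}. The polynomial $\Psi(t,t)$ can be any polynomial of degree at most $2d-12$, and $2d-12\geq d-1$. Hence $b_{ii}=0$ as well.

Thus the matrix $(a_{ij})$ is skew-symmetric. So its columns, like its rows, are given by polynomials of degree at most four. Consequently $a_{ij}=g(t_i,t_j)$ for a skew-symmetric polynomial $g$ of degree at most four in each variable. Write $g=(t-u)\Psi$ with $\Psi\in S_3$. Since $a_{i,i+1}=0$, the cubic $\Psi$ vanishes in the $d-1\geq10$ points $[t_i,t_{i+1}]$. By Lemma \ref{lem:chain} it is zero, and so are all $s_i$.
\end{proof}

The second special position is one of the classical $9_3$ configurations \cite[\S17]{HCV52}. Equations are given in Appendix \ref{app:nine}.

\begin{lem}\label{lem:nine}
There are nine distinct lines $\ell_i$, $i\in\mathbb{Z}/9$, such that $\ell_i,\ell_{i+2},\ell_{i+5}$ are concurrent for every $i$, and no four lines are concurrent.
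\end{lem}

Every pair of non-consecutive indices lies in exactly one of these nine triples. So each line $\ell_i$ contains three distinct triple points, and it meets $\ell_{i-1}$ and $\ell_{i+1}$ in two further distinct points. We will use the following observation: if $\epsilon_{ab}\epsilon_{bc}\epsilon_{ac}=-1$ for three concurrent lines, then \eqref{eq:signs} forces $s_a,s_b,s_c$ to vanish in their common point.

\begin{lem}\label{lem:bpolygon}
For a general polygon with $d\geq9$ sides we have $K_4(V)=0$.
\end{lem}

\begin{proof}
Take $\ell_1,\dots,\ell_9$ from Lemma \ref{lem:nine} and let the other lines be general. In each of the nine triples all three signs are $-1$. So for $i\leq9$ the quartic $s_i$ vanishes in three triple points and in two vertices, and hence $s_i=0$. Every other $s_i$ then has nine zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Let $Y^\circ\subset Y_\tau$ be the open set where (a) and (b) of Proposition \ref{prop:recover} hold. To see that it is nonempty, apply Remark \ref{rem:special} to a general polygon, and let $U$ be the set of its $k$ persisting vertices. We have $K_4(U)=0$ by Lemma \ref{lem:b} or Lemma \ref{lem:bpolygon}. Since $N_2(U)$ contains $N_2(V)$, Lemma \ref{lem:a} shows that $\Phi$ is surjective on $S_{n-1}\oplus N_2(U)$. Both statements say that a map of vector bundles has maximal rank. So they pass to the nearby polypols of type $\tau$.

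By Proposition \ref{prop:recover}, the closure $X_\tau$ of the image of $\adj_\tau$ has dimension $3d-k$. A general $A\in X_\tau$ is a smooth point of $X_\tau$. It does not lie in the image of $Y_\tau\setminus Y^\circ$, which has smaller dimension. Hence every preimage $\cP$ of $A$ lies in $Y^\circ$, and the differential at $\cP$ has image $T_AX_\tau$. This space does not depend on $\cP$. By Proposition \ref{prop:recover} there is only one preimage, so $\adj_\tau$ is birational onto its image.

Finally let $\sigma\neq\tau$ be one of the finitely many other types of degree $d$ with at least $k$ sides, and suppose that $X_\tau\subset X_\sigma$. Comparing dimensions, we see that $\sigma$ has exactly $k$ sides and that $X_\sigma=X_\tau$. In particular $k<d$, so $d\geq11$ and the above applies to $\sigma$ too. A general $A\in X_\tau$ then has preimages of types $\sigma$ and $\tau$, both determined by $(A,T_AX_\tau)$ through Proposition \ref{prop:recover}. This is a contradiction.
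\end{proof}

\section{Preliminaries on Theta Characteristics}\label{sec:theta}

From now on $A=\cV(\alpha)$ is a smooth plane curve of degree $n\geq4$, and $d=n+3\geq7$. A \emph{theta characteristic} on $A$ is a line bundle $\theta$ with $\theta^2\cong\omega_A=\cO_A(n-3)$. It is \emph{ineffective} if $H^0(\theta)=0$. Ineffective theta characteristics are finite in number, and they correspond to the equivalence classes of symmetric linear determinantal representations of $A$ \cite[Proposition 4.2]{Bea00}.

\begin{prop}[{\cite[Proposition 2.2]{APSW24}}]
If $A$ is the adjoint of a polypol $\cP=(C,R)$, then $\theta_\cP=\cO_A(R)\otimes\cO_A(-3)$ is an ineffective theta characteristic.
\end{prop}

\begin{defin}[Spin adjoint]
The pair $(A,\theta_\cP)$ is the \emph{spin adjoint} of $\cP$.
\end{defin}

The key to the fibers is to pass from $A$ to the double curve $\tA=\cV(\alpha^2)$. We have $H^0(\cO_{\tA})=\C$. Since $d<2n$, we also have $H^0(\cO_{\tA}(d))=S_d$.

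\begin{lem}\label{lem:extend}
Every theta characteristic $\theta$ on $A$ extends uniquely to a line bundle $\tth$ on $\tA$ with $\tth^2\cong\cO_{\tA}(n-3)$.
\end{lem}

\begin{proof}
The sequence $0\to\cO_A(-n)\to\cO_{\tA}^\times\to\cO_A^\times\to1$ gives an exact sequence
\[
0\to H^1(\cO_A(-n))\to\Pic(\tA)\to\Pic(A)\to0.
\]
The group on the left is a complex vector space, so multiplication by two is bijective on it.
\end{proof}

We fix an isomorphism $\tth^2\cong\cO_{\tA}(n-3)$ and put
\[
W(A,\theta)=H^0(\tA,\tth(3)).
\]
The product of two elements of $W(A,\theta)$ is a form of degree $d$. Since $\theta(3-n)=\theta^{-1}$, there is an exact sequence $0\to\theta^{-1}\to\tth(3)\to\theta(3)\to0$. The bundle $\theta^{-1}$ has negative degree. So restriction to $A$ identifies $W(A,\theta)$ with the kernel of the connecting map
\[
\mu\colon H^0(A,\theta(3))\to H^1(A,\theta^{-1}).
\]
By Riemann--Roch these two spaces have dimensions $3n$ and $n(n-3)$.

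\begin{lem}\label{lem:lower}
We have $\dim W(A,\theta)\geq n(6-n)$. For $n=6$ the map $\mu$ is an alternating form on a space of dimension $18$, so that $\dim W(A,\theta)$ is even.
\end{lem}

\begin{proof}
The first claim follows from the dimensions just given. Let $n=6$. Then $\theta^{-1}\otimes\theta(3)=\omega_A$, so the source and the target of $\mu$ are Serre dual.

Let $q\in H^0(\theta(3))$, with local lifts $q_i$ to $\tth(3)$. The class $\mu(q)$ is represented by the cocycle $q_i-q_j$, and $q_i^2-q_j^2=2q(q_i-q_j)$. Thus $2q\,\mu(q)\in H^1(\omega_A)$ is the obstruction to extending $q^2\in H^0(\cO_A(9))$ to $\tA$. It vanishes because $q^2$ is the restriction of a form on $\pp^2$.
\end{proof}

\section{Fibers of the Adjoint Map}\label{sec:fibers}

\subsection{Fibers are Linear Systems}

The following theorem treats all types of a given degree at once, including the elliptic type. It requires no genericity.

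\begin{thm}\label{thm:fibers}
Let $A$ be a smooth plane curve of degree $n\geq4$ with an ineffective theta characteristic $\theta$. Then
\[
q\longmapsto\bigl(\cV(q^2),\ \operatorname{div}(q|_A)\bigr)
\]
is a bijection from the open subset of $\pp(W(A,\theta))$ on which the curve $\cV(q^2)$ is nodal to the set of all polypols with spin adjoint $(A,\theta)$.
\end{thm}

\begin{proof}
Let $0\neq q\in W(A,\theta)$, put $F=q^2$, and assume that $C=\cV(F)$ is nodal. Let $R=\operatorname{div}(q|_A)$. Its support is $C\cap A$. Near a point $r$ of $R$ we can write
\begin{equation}\label{eq:local}
F=\hat q^2+\alpha^2g,
\end{equation}
where $\hat q$ and $g$ are holomorphic functions and $\hat q$ represents $q$. So $C$ is singular in $r$. As $r$ is a node, the differentials of $\hat q$ and $\alpha$ are independent there, and $g(r)\neq0$. Thus $R$ is reduced, and $A$ is transversal to the two branches $\hat q=\pm\sqrt{-g}\,\alpha$.

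Let $Z$ be the normalization of $C$ in $R$. By what we have shown, $\alpha$ is a nowhere vanishing section of $\omega_Z$. Since $\cO_A(n)(-R)\cong\theta$, we get
\[
h^0(\cO_Z)=h^0(\omega_Z)=h^0(\pp^2,\cI_R(n))=1+h^0(\theta)=1.
\]
So $Z$ is a connected nodal curve with trivial dualizing sheaf. A component of geometric genus $\gamma$ containing $\delta$ branches of nodes satisfies $2\gamma-2+\delta=0$. Hence $Z$ is smooth of genus one or a cycle of rational curves. Therefore $(C,R)$ is a polypol, and its spin adjoint is $(A,\theta)$.

The map is injective, because $R$ determines $q|_A$ up to a scalar and $q|_A$ determines $q$.

Conversely, let $(\cV(F),R)$ be a polypol with spin adjoint $(A,\theta)$. On $\tA$ the form $F$ vanishes only in $R$. Near $r\in R$ choose analytic coordinates $(\alpha,u)$ and write $F\equiv F_0(u)+\alpha F_1(u)$ modulo $\alpha^2$. By Proposition \ref{prop:adjoint}, $F_0$ has a zero of order exactly two. Moreover $F_1(0)=0$, since $F$ is singular in $r$. So
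\[
F\equiv\Bigl(\sqrt{F_0}+\alpha\,\frac{F_1}{2\sqrt{F_0}}\Bigr)^2\pmod{\alpha^2},
\]
and the function in parentheses is holomorphic. These local square roots define an effective Cartier divisor $D$ on $\tA$ with $D|_A=R$ and $2D=\operatorname{div}(F|_{\tA})$. The uniqueness in Lemma \ref{lem:extend} gives $\cO_{\tA}(D)\cong\tth(3)$. The corresponding section $q\in W(A,\theta)$ satisfies $\operatorname{div}(q|_A)=R$, and $q^2$ is a scalar multiple of $F$.
\end{proof}

In particular, a smooth curve can only be an adjoint if $\mu$ fails to be injective for one of its ineffective theta characteristics. The equations of its polypols are then the squares of those elements of the kernel that give nodal curves.

\begin{rem}[Double planes]
Let $F=q^2$ and $F'=q'^2$ define two distinct polypols with the same spin adjoint, and put $B=qq'\in S_d$. For all but finitely many $t$, the form
\[
F_t=(q+tq')^2=F+2tB+t^2F'
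\]
defines a further such polypol, possibly of another type. The discriminant $B^2-FF'$ vanishes on $\tA$. So it equals $\alpha^2G$, where $G$ has degree $2d-2n=6$ whatever the value of $d$. On the double plane $w^2=G$, the level curves of the function $t=(\alpha w-B)/F'$ map to the curves $\cV(F_t)$. If the sextic $G$ is smooth, our polypols thus come from a pencil of curves on a K3 surface.
\end{rem}

\subsection{Dimension of the Fibers and a Porism}

\begin{thm}\label{thm:dim}
Let $(A,\theta)$ be the spin adjoint of a general polypol $\cP$ of any type and of degree $d\geq7$. Then
\[
\dim\pp(W(A,\theta))=\dim K_3(\emptyset)=
\begin{cases}
7&\text{if } d=7,\\
4&\text{if } d=8,\\
1&\text{if } d=9,\\
0&\text{if } d\geq10.
\end{cases}
\]
In particular, for $d\geq10$ no other polypol of any type has the same spin adjoint as $\cP$.
\end{thm}

\begin{proof}
The adjoint is smooth by Proposition \ref{prop:smooth}. Write $F=q^2$ as in Theorem \ref{thm:fibers}. Since $W(A,\theta)\neq0$, Lemma \ref{lem:lower} shows that the listed numbers are lower bounds for $\dim\pp(W(A,\theta))$.

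For $q'\in W(A,\theta)$ the form $qq'$ vanishes on $R$. So $s=qq'/\alpha$ is a section of $L^3$. By \eqref{eq:local}, its two values over $r\in R$ are $\pm\sqrt{-g(r)}\,q'(r)$. Hence $s\in K_3(\emptyset)$. If $s=0$, then $qq'\in\C F$, and so $q'\in\C q$. This proves $\dim\pp(W(A,\theta))\leq\dim K_3(\emptyset)$.

It remains to show that the listed numbers are upper bounds for $\dim K_3(\emptyset)$. By Remark \ref{rem:special} and semicontinuity, it suffices to bound the space of cubic solutions of \eqref{eq:signs} for one choice of $d$ distinct lines.

Consider the lines of Lemma \ref{lem:nine}. Call a choice of signs $\epsilon_{ab}=\epsilon_{ba}$ \emph{odd} if its product over each of the nine triples is $-1$. For odd signs, each cubic $s_i$ vanishes in the three triple points on $\ell_i$. So it is a multiple $\lambda_ig_i$ of a fixed cubic $g_i$ on $\ell_i$ which has no other zeros. The remaining equations read
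\[
\lambda_{i+1}=\epsilon_{i,i+1}\kappa_i\lambda_i\qquad(i\in\mathbb{Z}/9)
\]
with constants $\kappa_i\neq0$. Hence the solution space has dimension one if $\prod_i\epsilon_{i,i+1}\kappa_i=1$, and it is zero otherwise. If all $\epsilon_{i,i+1}=1$, then a plane cubic through the nine triple points restricts to a nonzero solution. So $\prod_i\kappa_i=1$. We conclude that for odd signs the solution space has dimension one if $\prod_i\epsilon_{i,i+1}=1$, and is zero if this product is $-1$. We distinguish three cases.
\begin{enumerate}
\item $d=9$. The signs of the polygon $(\ell_1,\dots,\ell_9)$ are odd, and the dimension is one.

\item $d\geq10$. Add general lines $\ell_{10},\dots,\ell_d$. Among the first nine lines, only the sign $\epsilon_{9,1}$ changes. So $s_1=\dots=s_9=0$, and every other $s_i$ has nine zeros.

\item $d=7$ or $d=8$. Use the lines $\ell_1,\dots,\ell_d$ in the cyclic order $(1,2,3,7,6,5,4)$ or $(1,2,3,7,6,5,4,8)$, respectively. The concurrent triples among the first eight lines are
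\[
\{1,3,6\},\ \{2,4,7\},\ \{1,5,7\},\ \{3,5,8\},\ \{2,6,8\},\ \{1,4,8\}.
\]
Each of those that occur among our $d$ lines contains zero or two pairs of adjacent sides. So its product of signs is $-1$. As distinct triples share no pair, we can extend the signs to an odd choice for all nine lines. We are also free to choose $\epsilon_{9,1}$ such that $\prod_i\epsilon_{i,i+1}=-1$. Then \eqref{eq:signs} is a system of $36$ equations in $36$ unknowns without nonzero solutions, so its equations are linearly independent. Those which only involve $\ell_1,\dots,\ell_d$ therefore have a solution space of dimension $4d-\binom d2$. This is $7$ for $d=7$ and $4$ for $d=8$.\qedhere
\end{enumerate}
\end{proof}

Elliptic plane curves of degree nine depend on $27$ parameters, and so do plane sextics. One would therefore expect a general sextic to be the adjoint of finitely many of them. This is not the case.

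\begin{cor}[Porism in degree nine]\label{cor:porism}
If a smooth sextic is the adjoint of one polypol, then it is the adjoint of infinitely many. The closure of the set of all adjoint sextics is an irreducible hypersurface in $\pp(S_6)=\pp^{27}$.
\end{cor}

\begin{proof}
If $(A,\theta)$ is a spin adjoint with $n=6$, then $\dim W(A,\theta)$ is positive and even by Theorem \ref{thm:fibers} and Lemma \ref{lem:lower}. So its polypols form a nonempty open subset of a projective space of positive dimension.

By Lemma \ref{lem:diff} and Theorem \ref{thm:dim}, the differential of the adjoint map of elliptic type has rank $27-1$ in a general point. So the closure of its image is an irreducible hypersurface. Smoothing all vertices shows that it contains the adjoints of all other polypols of degree nine.
\end{proof}

\begin{rem}
Corollary \ref{cor:porism} parallels L\"uroth's theorem on quartics through the ten nodes of five lines, where the count of parameters fails in the same way (see \cite[\S6.3]{Dol12}). By Lemma \ref{lem:lower}, the condition that a sextic spin adjoint has to satisfy is the vanishing of the Pfaffian of $\mu$.
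\end{rem}

\begin{thebibliography}{APSW24}

\bibitem[ABL17]{ABL17}
N.~Arkani-Hamed, Y.~Bai, and T.~Lam. Positive geometries and canonical forms. \emph{J. High Energy Phys.}, 2017(11):039, 2017.

\bibitem[APSW24]{APSW24}
D.~Agostini, D.~Plaumann, R.~Sinn, and J.~L.~Wesner. Plane quartics and heptagons. arXiv:2408.15759, 2024.

\bibitem[Bea00]{Bea00}
A.~Beauville. Determinantal hypersurfaces. \emph{Michigan Math. J.}, 48:39--64, 2000.

\bibitem[BKP25]{BKP25}
C.~Br\"user, M.~Kummer, and D.~Pavlov. Adjoints of polytopes: determinantal representations and smoothness. arXiv:2507.01672, 2025.

\bibitem[Br\"u26]{Bru26}
C.~Br\"user. The geometry of polycons and a counterexample to Wachspress' conjecture. arXiv:2603.18643, 2026.

\bibitem[Dol12]{Dol12}
I.~V.~Dolgachev. \emph{Classical Algebraic Geometry: A Modern View}. Cambridge University Press, 2012.

\bibitem[Don83]{Don83}
R.~Donagi. Generic Torelli for projective hypersurfaces. \emph{Compositio Math.}, 50:325--353, 1983.

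\bibitem[HCV52]{HCV52}
D.~Hilbert and S.~Cohn-Vossen. \emph{Geometry and the Imagination}. Chelsea, 1952.

\bibitem[KPR$^+$25]{KPR25}
K.~Kohn, R.~Piene, K.~Ranestad, F.~Rydell, B.~Shapiro, R.~Sinn, M.-\c{S}.~Sorea, and S.~Telen. Adjoints and canonical forms of polypols. \emph{Doc. Math.}, 30:275--346, 2025.

\bibitem[KSS18]{KSS18}
K.~Kohn, B.~Shapiro, and B.~Sturmfels. Moment varieties of measures on polytopes. arXiv:1807.10258, 2018.

\bibitem[Ser06]{Ser06}
E.~Sernesi. \emph{Deformations of Algebraic Schemes}. Springer, 2006.

\bibitem[Tel25]{Tel25}
S.~Telen. Toric amplitudes and universal adjoints. arXiv:2504.00897, 2025.

\bibitem[Wac16]{Wac16}
E.~Wachspress. \emph{Rational Bases and Generalized Barycentrics}. Springer, 2016.

\end{thebibliography}

\appendix

\section{Equations Accompanying Lemma \ref{lem:nine}}\label{app:nine}

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=\varphi+1$. Put
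\begin{align*}
\ell_1&=x, & \ell_2&=y+z, & \ell_3&=\varphi^2x+\varphi y+z,\\
\ell_4&=y, & \ell_5&=z+x, & \ell_6&=\varphi^2y+\varphi z+x,\\
\ell_7&=z, & \ell_8&=x+y, & \ell_9&=\varphi^2z+\varphi x+y.
\end{align*}
The substitution $x\mapsto y\mapsto z\mapsto x$ sends $\ell_i$ to $\ell_{i+3}$. So it suffices to check the triples $\{1,3,6\}$, $\{2,4,7\}$ and $\{3,5,8\}$. The following table lists the values of the nine forms in the three corresponding points.
\[
\begin{array}{c|ccccccccc}
(x,y,z)&\ell_1&\ell_2&\ell_3&\ell_4&\ell_5&\ell_6&\ell_7&\ell_8&\ell_9\\ \hline
(0,1,-\varphi)&0&1-\varphi&0&1&-\varphi&0&-\varphi&1&-2\varphi\\
(1,0,0)&1&0&\varphi^2&0&1&1&0&1&\varphi\\
(1,-1,-1)&1&-2&0&-1&0&-2\varphi&-1&0&-2
\end{array}
\]
Thus each of the nine triples is concurrent, and no fourth line passes through its common point. Any four lines contain a non-consecutive pair, which meets in one of these nine points. Hence no four lines are concurrent.

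\end{document}
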